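\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\def\tr{{\rm tr}}
\def\ch{{\rm ch}}
\def\calg{{\cal G}}
\def\calh{{\cal H}}
\def\cali{{\cal I}}
\def\calk{{\cal K}}
\def\call{{\cal L}}
\def\calm{{\cal M}}
\def\calo{{\cal O}}
\def\db{\bar\partial}
\def\sd{\mathsf{d}}
\def\sL{\mathsf{L}}
\def\half{\tfrac12}
\numberwithin{equation}{section}

\title{Superconformal Indices of Singular Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The spectrum and the refined index of ${\cal N}=2B$ superconformal quantum mechanics are determined directly on the singular target, for any cone with a smooth compact base, allowing for torsion and a background gauge field. The known fixed point formula on a resolved target is shown to be independent of the resolution and to differ from the index by an explicit finite sum, which can be nonzero even when the supercharge is essentially self-adjoint.
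\end{abstract}

\section{Introduction}

The entropy of a supersymmetric black hole can be reproduced by counting D-brane states at weak coupling \cite{SV}, and the same states are expected to appear in a conformal quantum mechanics dual to its $AdS_2$ throat \cite{Sen}. Superconformal sigma models of type B \cite{MS} are natural candidates, since they describe D-brane quivers in a scaling limit \cite{Denef,Anninos,MRV}. One would therefore like to count their BPS states.

The smallest algebra for which this can be done with an index is $su(1,1|1)$. Its supercharges $\calg_\pm\equiv\calg_{\pm1/2}$ obey
\begin{equation}
\calg_\pm^2=0,\qquad\qquad \calh_\pm:=\{\calg_\pm,\calg_\pm^\dagger\}=2L_0\pm R .
\end{equation}
Let $(h)_R$ be the $sl(2)$ representation with lowest weight $h$ and charge $R$. The unitary lowest weight multiplets are
\begin{align}
\text{anti-chiral}:&\quad (h)_{-2h}\oplus(h+\half)_{-2h+1},\qquad\quad
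\text{chiral}:\quad (h)_{2h}\oplus(h+\half)_{2h-1},\label{short}\\
\text{long}:&\quad (h)_R\oplus(h+\half)_{R-1}\oplus(h+\half)_{R+1}\oplus(h+1)_R,\qquad |R|<2h.\label{long}
\end{align}
The sigma models also have a central charge $J$, and their short multiplets are counted by \cite{RSV1}
\begin{equation}
\cali_\pm(\zeta)=\tr\left((-1)^Fe^{-\beta\calh_\pm}\zeta^{\pm J}\right),\qquad 0<\zeta<1,\label{ind}
\end{equation}
where the trace is taken first at fixed $J$.

The obstacle to computing (\ref{ind}) is that conformal invariance makes the target a cone, and the only fixed point of $J$ is the singular tip. Raeymaekers, \c{S}anl{\i} and Van den Bleeken \cite{RSV1,RSV2} assumed that the cone has a smooth resolution, defined the index there, and localized it onto fixed submanifolds. This parallels the treatment of type A models, where independence of the resolution is known in special cases \cite{DZ}. Raeymaekers, Rossi and \c{S}anl{\i} \cite{RRS} compared the resolved index with that of the cone in examples, and argued that the two agree whenever the supercharge is essentially self-adjoint. They also asked for a version of Chou's self-adjointness criterion \cite{Chou} that includes torsion and gauge fields. Fixed point formulas have since been obtained for gauged and $D(2,1;\alpha)$ models \cite{Quiver,DM1,DM2}. In the solvable examples of \cite{DM2}, they reproduce the index for some choice of boundary conditions at the tip.

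On the mathematical side, separation of variables and ideal boundary conditions on cones go back to Cheeger \cite{Cheeger}, and were developed in \cite{BS,BL}. For cones over projective manifolds, the local cohomology of $\db$ was related to that of line bundles on the base in \cite{Rup}. The closest analysis to ours is that of Jayasinghe \cite{Jay1,Jay2}, who treats the Witten-deformed Dolbeault complex for conical K\"ahler metrics and expresses local Lefschetz numbers through local $L^2$ cohomology. The two kinds of blocks we meet below correspond to the two kinds of Dirac eigenvalues known on circle bundles over K\"ahler manifolds \cite{Savale}. We also borrow the use of an orbifold in place of a resolution from \cite{MSY}, and a vanishing argument from Atiyah and Hirzebruch \cite{AH}.

In this note we remove the assumption of a resolved target. For every cone with a smooth compact base, we classify the supersymmetric boundary conditions, determine the multiplets, and obtain the criterion asked for in \cite{RRS}. We then derive a fixed point formula for the index of the cone itself. It contains the formula of \cite{RSV2} as one term, together with a finite correction, and it also applies to cones that have no resolution. In Section~\ref{sec:ex} we show that the correction vanishes for Calabi-Yau cones. We also give a K\"ahler cone with essentially self-adjoint supercharge for which it does not vanish, so the agreement argued for in \cite{RRS} fails in general.

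\section{${\cal N}=2B$ superconformal quantum mechanics on the cone}

The target is a Hermitian manifold $X=\mathbb R_+\times Y$ of complex dimension $N$, with complex structure $I$ and
\begin{equation}
G=dr^2+r^2g_Y,\qquad \xi=r\partial_r,\qquad \rho=I\xi,\qquad K=\half r^2 .
\end{equation}
We take $Y$ smooth, compact and connected. The gauge field $A$ is a unitary connection on a bundle $W$ of any rank, with field strength $F_A$ of type $(1,1)$. Superconformal invariance requires \cite{MS,RSV1}
\begin{equation}
\call_\xi I=\call_\rho I=0,\qquad \call_\rho G=0,\qquad i_\xi F_A=i_\rho F_A=0.\label{constr}
\end{equation}
We assume nothing further. In particular, $G$ need not be K\"ahler, the torsion need not be closed, and the orbits of $\rho$ need not close.

Wave functions are square integrable $(0,\bullet)$-forms with values in $E=\calk_X^{1/2}\otimes W$, where $\calk_X$ is the canonical bundle. In this representation the torsionful Dirac operator is proportional to $\db+\db^\dagger$ \cite{Bismut,IS}, the fermion number $F$ is the form degree, and\footnote{The normalizations are those of \cite{RSV1,RRS}. The sign of $\rho$ is such that $Jz=z$ on $\mathbb C$.}
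\begin{equation}
\calg_\pm=e^{\mp K}\,\db\,e^{\pm K},\qquad J=-i\call_\rho,\qquad R=F-J-\frac N2 .\label{ops}
\end{equation}
The Lie derivatives act naturally on $\calk_X^{1/2}$ and gauge covariantly on $W$. By (\ref{constr}), $\call_\xi$, $\call_\rho$ and $\db$ commute.

The operator $\calg_\pm$ has a minimal extension, its closure from $C_c^\infty(X)$, and a maximal one, defined on all $\psi\in L^2$ with $\calg_\pm\psi\in L^2$. A \emph{supersymmetric boundary condition} is a closed extension between the two whose domain is invariant under $e^{i\theta F}$ and $e^{i\theta J}$. The conditions for $\calg_+$ and $\calg_-$ are related near the tip by the similarity transformation (\ref{ops}).

The answer is expressed through the cohomology of $\db$ on homogeneous forms,
\begin{equation}
H^q_j:=H^q\Big(\{\alpha\in\Omega^{0,\bullet}(X,E)\;|\;i_\xi\alpha=0,\ \ \call_\xi\alpha=J\alpha=j\alpha\},\ \db\Big),\qquad 0\le q\le N-1.\label{Hqj}
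\end{equation}
This is the charge $j$ part of the Kohn-Rossi cohomology \cite{KR} of $Y$, and it does not involve the metric $G$. We write
\begin{equation}
h^q_j=\dim H^q_j,\qquad \chi_j=\sum_q(-1)^qh^q_j,\qquad \Delta=j-q+\frac N2 .
\end{equation}
Our results are as follows.

\medskip\noindent
(a) The supersymmetric boundary conditions are all nilpotent, and they correspond one-to-one to choices of subspaces $U^q_j\subseteq H^q_j$ with
\begin{equation}
U^q_j=H^q_j\ \ \text{ for }\Delta\ge1,\qquad\qquad U^q_j=0\ \ \text{ for }\Delta\le0 .\label{U}
\end{equation}
The choice is free in the finite-dimensional range $0<\Delta<1$. Put $u^q_j=\dim U^q_j$. For each $(q,j)$ the spectrum of $(L_0,R)$ contains
\begin{equation}
\begin{array}{ll}
u^q_j\ \text{ anti-chiral multiplets,}&\text{whose primaries have }\ 2h=\Delta,\ \ F=q,\\[2pt]
h^q_j-u^q_j\ \text{ chiral multiplets,}&\text{whose primaries have }\ 2h=1-\Delta,\ \ F=q+1,
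\end{array}\label{spec}
\end{equation}
all with $J=j$. The remaining multiplets are long, with weights given in (\ref{nu}).

\medskip\noindent
(b) The real supercharge $\calg_\pm+\calg_\pm^\dagger$ is essentially self-adjoint on $C_c^\infty(X)$ if and only if every multiplet has $h\ge\half$. This condition does not depend on $U$.

\medskip\noindent
(c) For every boundary condition,
\begin{equation}
\boxed{\ \cali_\pm(\zeta)=Z(\zeta^{\pm1})+P(\zeta^{\pm1})\ }\label{main}
\end{equation}
where
\begin{align}
Z(\zeta)&=\sum_C\frac1{m_C}\int_C\frac{{\rm Td}(C)\,\ch_\zeta(E_0)}{\ch_\zeta(\Lambda_{-1}N_C^*)}\;\frac{\ch_\zeta(\sL)}{1-\ch_\zeta(\sL)},\label{Z}\\
P(\zeta)&=\sum_q(-1)^q\Bigg(\sum_{-N/2<j\le0}u^q_j\,\zeta^j-\sum_{0<j<N/2}(h^q_j-u^q_j)\,\zeta^j\Bigg).\label{P}
\end{align}
Here $P$ is a finite sum. The integrals in $Z$ run over families of closed orbits of $\rho$ in $Y$, with notation explained in Section~\ref{sec:loc}.

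\medskip\noindent
(d) By a \emph{resolution} we mean a smooth connected ${\cal N}=2B$ target $\calm$, with a holomorphic Killing vector $\rho$ obeying the R-symmetry constraint $i_\rho F_A=0$, which agrees with the cone outside a compact set. The fixed point formula of \cite{RSV2}, with its determinant evaluated as in \cite[eq.~(3.22)]{RRS}, reads in our conventions
\begin{equation}
\cali^{\rm loc}_\calm(\zeta)=\int_{\calm_0}\ch(W)\,\hat A(\calm_0)\prod_a\frac1{(\zeta^{w_a}e^{x_a})^{-1/2}-(\zeta^{w_a}e^{x_a})^{1/2}} .\label{loc}
\end{equation}
Here $\calm_0=\{\rho=0\}$, and $w_a$, $x_a$ are the $J$-charges and Chern roots of its conormal bundle. For every resolution,
\begin{equation}
\cali^{\rm loc}_\calm=Z\qquad\text{and}\qquad\chi_0=0.\label{indep}
\end{equation}
Thus (\ref{loc}) is independent of the resolution and misses exactly $P$. A cone with $\chi_0\neq0$ has no resolution.

\medskip
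The next three subsections contain the proofs.

\subsection{Superconformal multiplets from the cohomology of the base}

We first separate the radial variable. Define
\begin{equation}
\eta=r^{-2}G(\rho,\cdot),\qquad \bar\theta=\frac{dr}r-i\eta=2\db\log r,\qquad \bar\xi=\half(\xi+i\rho),
\end{equation}
so that $\db\bar\theta=0$, $\bar\theta(\bar\xi)=1$ and $\call_{\bar\xi}=\half(\call_\xi-J)$. Since $\bar\xi$ is antiholomorphic, $\{\db,i_{\bar\xi}\}=\call_{\bar\xi}$ on $E$-valued $(0,\bullet)$-forms. It follows that
\begin{equation}
\sd:=\sqrt2\left(\db-\bar\theta\wedge\call_{\bar\xi}\right)\label{d}
\end{equation}
squares to zero, anticommutes with $i_{\bar\xi}$ and $\bar\theta\wedge$, and commutes with $\call_\xi$, $J$ and functions of $r$. It therefore acts on the forms $\alpha$ with $i_{\bar\xi}\alpha=\call_\xi\alpha=0$. These are determined by their values on $Y=\{r=1\}$, where $\sd/\sqrt2$ is the tangential Cauchy-Riemann operator. The map $\alpha\mapsto r^j\alpha$ identifies the charge $j$ part of this complex with the one in (\ref{Hqj}).

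Let $\sd^\dagger$ be the adjoint on $Y$. The symbol of $\{\sd,\sd^\dagger\}$ is the squared momentum transverse to $\rho$, so
\begin{equation}
\Box=\{\sd,\sd^\dagger\}+J^2\label{box}
\end{equation}
is elliptic. It commutes with $\sd$, $\sd^\dagger$, $J$ and the degree. Applying the Hodge decomposition in each of its finite-dimensional eigenspaces, we get an orthonormal basis of smooth forms of definite degree and charge. The basis consists of
\begin{equation}
\text{harmonic forms:}\ \ \sd\alpha=\sd^\dagger\alpha=0,\qquad\quad
\text{pairs:}\ \ \sd\alpha=\mu\alpha',\ \ \sd^\dagger\alpha'=\mu\alpha,\ \ \mu>0 .\label{basis}
\end{equation}
The harmonic forms represent $H^q_j$. By Weyl's law, the number of basis elements with $\mu^2+j^2\le x$ grows polynomially in $x$, where $\mu=0$ for harmonic forms.

If $\alpha$ has degree $q$, invariance under $\xi$ gives $|\alpha|^2\propto r^{-N-2q}$, the factor $r^{-N}$ coming from $\calk_X^{1/2}$. The measure is $r^{2N-1}dr\,{\rm vol}_Y$, and $r\bar\theta/\sqrt2$ has unit norm. Hence the expansion of a wave function in
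\begin{equation}
e_\alpha=r^{\,q-\frac{N-1}2}\,\alpha,\qquad\qquad \tilde e_\alpha=\frac{r\bar\theta}{\sqrt2}\wedge e_\alpha
\end{equation}
is a unitary map onto a sum of copies of $L^2(\mathbb R_+,dr)$. For $\alpha$ of charge $j$, (\ref{ops}) and (\ref{d}) give
\begin{equation}
\sqrt2\,\calg_\pm(fe_\alpha)=(a_\lambda f)\,\tilde e_\alpha+\frac fr\,e_{\sd\alpha},\qquad
\sqrt2\,\calg_\pm(g\tilde e_\alpha)=-\frac gr\,\tilde e_{\sd\alpha},\label{radial}
\end{equation}
with
\begin{equation}
a_\lambda=\partial_r-\frac\lambda r\pm r,\qquad\qquad \lambda=\Delta-\half .
\end{equation}
Torsion and gauge field now enter only through $j$ and $\mu$. Each harmonic form spans a block with two radial functions, and each pair spans a block with four. Eigenfunction expansions of smooth forms converge in $C^\infty(Y)$. So the minimal extensions of $\calg_\pm$ and of its formal adjoint are the direct sums of those of the blocks, and by taking adjoints the same holds for the maximal extensions.

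We use two standard facts about the half-line. First, the minimal and maximal domains of $\partial_r-s/r$ coincide if $|s|\ge\half$. For $|s|<\half$ they differ by one function, equal to $r^s$ near zero \cite{BS}. The term $\pm r$ does not affect this, since it is bounded near zero and a cutoff $\phi(r/\Lambda)$ with $\Lambda\to\infty$ shows that no condition arises at infinity. Here and below $\phi$ is smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Second, for $\nu\ge0$ the Friedrichs extension of
\begin{equation}
O_\nu=\frac12\left(-\partial_r^2+\frac{\nu^2-1/4}{r^2}+r^2\right)
\end{equation}
has the simple spectrum $2n+\nu+1$, $n=0,1,\dots$.

Consider first a harmonic block, $fe_\alpha+g\tilde e_\alpha$. The functions $f$ and $g$ have $R=-\Delta$ and $R=1-\Delta$, the supercharge is $f\mapsto a_\lambda f/\sqrt2$, and
\begin{equation}
\half a_\lambda^\dagger a_\lambda=O_{|1-\Delta|}\mp\Delta,\qquad\qquad \half a_\lambda a_\lambda^\dagger=O_{|\Delta|}\pm(1-\Delta)\label{susy}
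\end{equation}
as differential operators. For any closed extension of $a_\lambda$, these two operators have the same nonzero spectrum. There are two cases.
\begin{itemize}
\item Let $\Delta>0$ and take $a_\lambda$ maximal. Its adjoint is minimal, so the second operator in (\ref{susy}) is the Friedrichs extension, and $2L_0=2n+\Delta+1$ on $g$. The only zero mode is $f=r^\lambda e^{-r^2/2}$, for $\calh_+$. For either sign we get $2L_0=2n+\Delta$ on $f$. This is the anti-chiral multiplet in (\ref{spec}).
\item Let $\Delta<1$ and take $a_\lambda$ minimal. The first operator is now the Friedrichs extension, and $2L_0=2n+2-\Delta$ on $f$. The only zero mode is $g=r^{-\lambda}e^{-r^2/2}$, for $\calh_-$. For either sign we get $2L_0=2n+1-\Delta$ on $g$. This is the chiral multiplet in (\ref{spec}).
\end{itemize}
The two extensions of $a_\lambda$ differ exactly when $|\lambda|<\half$, that is when $0<\Delta<1$, so these cases are exhaustive.

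Next consider the block of a pair, $fe_\alpha+g_1\tilde e_\alpha+g_2e_{\alpha'}+v\tilde e_{\alpha'}$, with $\lambda$ and $\Delta$ referring to $\alpha$. By (\ref{radial}), $\sqrt2\,\calg_\pm$ consists of the two maps
\begin{equation}
T_1f=\Big(a_\lambda f,\ \frac\mu rf\Big),\qquad\qquad T_2(g_1,g_2)=a_{\lambda-1}g_2-\frac\mu rg_1 .
\end{equation}
If $f$ is in the maximal domain of $T_1$, then $f/r\in L^2$. The error made by cutting $f$ off at the tip is $f\,\partial_r\phi(r/\epsilon)$, which is bounded by a multiple of $|f|/r$ on $[\epsilon,2\epsilon]$ and so tends to zero in $L^2$. Hence the minimal and maximal extensions of $T_1$ coincide. The same argument applies to $T_2^\dagger v=(-\mu v/r,\,a_{\lambda-1}^\dagger v)$, and so the conclusion also holds for $T_2$.

The pair blocks therefore admit no choice of boundary condition. The quotient of the maximal by the minimal domain of $\calg_\pm$ is $\bigoplus_{0<\Delta<1}H^q_j$, and its invariant subspaces are the choices (\ref{U}). Each choice is nilpotent: this is evident on harmonic blocks, and on pair blocks it is true of the maximal extension.

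On a pair block, $\calh_\pm$ acts on $f$ and $v$ as the Friedrichs extensions of
\begin{equation}
\half T_1^\dagger T_1=O_\nu\mp\Delta,\qquad \half T_2T_2^\dagger=O_\nu\pm(2-\Delta),\qquad \nu=\sqrt{(1-\Delta)^2+\mu^2}.
\end{equation}
Both are strictly positive, and both give $2L_0=2n+\nu+1$. There are no zero modes in the middle degree either. Indeed, if $T_2(g_1,g_2)=0$, then $f=rg_2/\mu$ solves $T_1f=(g_1,g_2)$. The functions $\phi(r/\Lambda)f$ lie in the domain of $T_1$, and their images converge to $(g_1,g_2)$ because $|f\partial_r\phi(r/\Lambda)|$ is bounded by a multiple of $|g_2|$ on $[\Lambda,2\Lambda]$. Thus $\ker T_2$ is orthogonal to $\ker T_1^\dagger$.

The spectrum of $\calh_\pm$ in the middle degree is then the union of the spectra on $f$ and $v$. Since $R=1-\Delta$ there, $2L_0$ takes the values $2n+\nu$ and $2n+\nu+2$. The block is the long multiplet (\ref{long}) with
\begin{equation}
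R=1-\Delta,\qquad\qquad 2h=\nu=\sqrt{R^2+\mu^2}.\label{nu}
\end{equation}
This proves (a).

Finally, $\calg_\pm+\calg_\pm^\dagger$ is essentially self-adjoint if and only if, in each block, the part mapping one fermion parity to the other has equal minimal and maximal extensions. On a harmonic block this means $\Delta\notin(0,1)$, which by (\ref{spec}) is $h\ge\half$. On a pair block, the map $(f,v)\mapsto(g_1,-g_2)$ is proportional to
\begin{equation}
\partial_r-\frac1r\begin{pmatrix}\lambda&\mu\\ \mu&1-\lambda\end{pmatrix}\pm r\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\end{equation}
The first matrix has eigenvalues $\half\pm\nu$. They avoid $(-\half,\half)$ exactly when $\nu\ge1$, which is again $h\ge\half$. This proves (b).

\subsection{Localization of the refined index on closed orbits}\label{sec:loc}

By the spectrum just found and Weyl's law, $e^{-\beta\calh_\pm}$ is trace class at fixed $J$. Only zero modes contribute to its supertrace, so
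\begin{equation}
\cali_+=\sum_{q,j}(-1)^qu^q_j\,\zeta^j,\qquad\qquad \cali_-=-\sum_{q,j}(-1)^q(h^q_j-u^q_j)\,\zeta^{-j}.
\end{equation}
From (\ref{U}) and $0\le q\le N-1$ we see that $u^q_j=0$ for $j\le-N/2$, and $u^q_j=h^q_j$ for $j\ge N/2$. Both series therefore converge, and
\begin{equation}
\cali_+=\sum_{j>0}\chi_j\zeta^j+P(\zeta),\qquad\qquad \cali_-=-\sum_{j\le0}\chi_j\zeta^{-j}+P(\zeta^{-1}).\label{half}
\end{equation}
It remains to sum the two series of Euler characteristics.

The flow of $\rho$ acts on $E|_Y$ by unitary automorphisms that preserve the connection and cover isometries. Its closure is a compact torus $\mathbb T$, which preserves all the data of the model. Choose a circle subgroup of $\mathbb T$, with generator $\sigma=s(\rho+\delta)$ of period $2\pi$, where $s>0$ and $\delta$ is small. If $\mathbb T$ is itself a circle, take $\delta=0$. Since the flow is dense in $\mathbb T$, the torus acts on $H^q_j$ by a single character, which is trivial if $j=0$. Let $k(j)\in\mathbb Z$ be the eigenvalue of $-i\call_\sigma$ on it.

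A harmonic form has $\Box\alpha=j^2\alpha$. The elliptic estimate for (\ref{box}) then bounds $\|\call_\delta\alpha\|$ and gives
\begin{equation}
|k(j)/s-j|\le c_0\,|\delta|\,(1+|j|),
\end{equation}
with $c_0$ independent of $j$ and $\delta$. The charges carried by harmonic forms have no accumulation point. So, for $\delta$ small enough,
\begin{equation}
{\rm sign}\,k(j)={\rm sign}\,j\qquad\text{whenever }H^q_j\neq0\text{ for some }q,\label{sign}
\end{equation}
and also $\eta(\sigma)>0$. We fix such a circle.

The vector fields $\sigma$ and $-I\sigma$ generate a holomorphic $\mathbb C^*$ action on $X$, and $r$ increases strictly along $-I\sigma$. The quotient $V=X/\mathbb C^*=Y/S^1$ is a compact complex orbifold.\footnote{We keep the generic isotropy group if it is nontrivial, as happens when spinors have half-integer charges.} Let $\sL$ be the orbifold line bundle whose sections are the functions on $Y$ of $\sigma$-charge one, and let $E_0$ be the bundle whose sections are the $\sigma$-invariant sections of $E|_Y$. The tangential Cauchy-Riemann complex at $\sigma$-charge $k$ is the Dolbeault complex of $E_0\otimes\sL^k$. Therefore
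\begin{equation}
H^q(V,E_0\otimes\sL^k)=\bigoplus_{k(j)=k}H^q_j .\label{orb}
\end{equation}

We now use the equivariant Riemann-Roch theorem for compact orbifolds \cite{Kawasaki,Vergne,Meinrenken}. For an equivariant holomorphic bundle $\cal E$ it states that
\begin{equation}
\sum_q(-1)^q\,\tr_{H^q(V,{\cal E})}\,\zeta^J=\sum_C\frac1{m_C}\int_C\frac{{\rm Td}(C)\,\ch_\zeta({\cal E})}{\ch_\zeta(\Lambda_{-1}N_C^*)} .\label{RR}
\end{equation}
The sum is over the components $C$ of the space of pairs $(y,\gamma)$, where $y\in V$ is fixed by $\mathbb T$ and $\gamma$ lies in its isotropy group. The number $m_C$ is the order of the generic isotropy group on $C$, $N_C^*$ is the conormal bundle, and $\Lambda_{-1}=\sum_p(-1)^p\Lambda^p$. A line bundle with Chern class $x$, on which $\gamma$ acts by $\epsilon$ and $J$ by $w$, has $\ch_\zeta=\epsilon\,\zeta^we^x$, and $\ch_\zeta$ is extended additively. For almost complex orbifolds, the right-hand side computes the index character of the spin$^c$ Dirac operator.

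The fixed points of $\mathbb T$ in $V$ are the closed orbits of $\rho$ in $Y$. Along such an orbit $\rho=\ell\sigma$ with $\ell=1/\eta(\sigma)>0$, so $J$ acts on $\sL$ with the positive eigenvalue $\ell$. Hence
\begin{equation}
\frac{\ch_\zeta(\sL)}{1-\ch_\zeta(\sL)}=\sum_{k>0}\ch_\zeta(\sL^k)\ \ \text{ for }\zeta<1,\qquad
\frac{\ch_\zeta(\sL)}{1-\ch_\zeta(\sL)}=-\sum_{k\le0}\ch_\zeta(\sL^k)\ \ \text{ for }\zeta>1 .
\end{equation}
Inserting these expansions in (\ref{Z}) and using (\ref{RR}), (\ref{orb}) and (\ref{sign}), we find
\begin{equation}
Z(\zeta)=\sum_{j>0}\chi_j\zeta^j\ \ \text{ for }\zeta<1,\qquad\qquad Z(\zeta)=-\sum_{j\le0}\chi_j\zeta^j\ \ \text{ for }\zeta>1 .\label{Zexp}
\end{equation}
In particular $Z$ does not depend on the circle chosen. Together with (\ref{half}), this proves (c).

\subsection{Comparison with resolved targets}

Let $\calm$ be a resolution. The closure of the flow of $\rho$ on $(\calm,E)$ is again $\mathbb T$, because an isometric, connection-preserving automorphism is determined by its restriction to an open set. The $\mathbb C^*$ action identifies $X$ with $\sL^{-1}$ minus its zero section. We can thus close up $\calm$ by adding a copy of $V$ at $r=\infty$, as in the cutting construction used in \cite{Meinrenken}. The result is a compact orbifold $\widehat\calm$ with a $\mathbb T$ action. In it $V$ has conormal bundle $\sL^{-1}$, and $E$ extends with restriction $E_0$ to $V$.\footnote{Only the invariant almost complex structure and the equivariant bundle near a large level set of $r$ are used, up to homotopy. The argument therefore also covers resolutions that have the same $\rho$ at large $r$ but approach the cone only asymptotically.}

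Apply (\ref{RR}) to $\widehat\calm$. The left-hand side is a finite sum $\sum_jn_j\zeta^j$. On the right, the fixed points in $\calm$ give (\ref{loc}). To see this, note that $\calk_\calm^{1/2}$ turns the Todd class into $\hat A$ and symmetrizes the denominators, while $J$ acts on $W$ as $-i\nabla_\rho$, which vanishes on $\calm_0$. The fixed points at infinity give the right-hand side of (\ref{RR}) for $E_0$, with the extra factor $(1-\ch_\zeta(\sL^{-1}))^{-1}$. Their sum is $-Z$. Hence
\begin{equation}
\cali^{\rm loc}_\calm(\zeta)-Z(\zeta)=\sum_jn_j\zeta^j .\label{diff}
\end{equation}

We conclude as in \cite{AH}. Each component of $\calm_0$ has positive codimension and nonzero charges $w_a$, so (\ref{loc}) tends to zero both as $\zeta\to0$ and as $\zeta\to\infty$. By (\ref{Zexp}), $Z$ tends to $0$ and to $-\chi_0$ in these limits. A finite sum of real powers of $\zeta$ that is bounded at both ends is constant. The limit $\zeta\to0$ then shows that (\ref{diff}) vanishes, and the limit $\zeta\to\infty$ shows that $\chi_0=0$. This proves (d).

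Flavour fugacities can be included in the same way. One enlarges $\mathbb T$ by the flavour symmetries, takes $U$ invariant, and replaces dimensions by traces of a generic element of $\mathbb T$. The finitely many weights with $j=0$ may then have $k>0$, which adds a $\zeta$-independent term to (\ref{Zexp}). Statements (c) and (d) hold once this term is removed, by replacing $Z(\zeta)$ with $Z(\zeta)-Z(0)$.

\section{Explicit Cones}\label{sec:ex}

By (\ref{U}) and (\ref{P}), some boundary condition gives $P=0$ unless there is cohomology in one of the ranges
\begin{equation}
q+1-\frac N2\le j\le0\qquad\text{or}\qquad 0<j\le q-\frac N2 .\label{bad}
\end{equation}
For $N=1$ both are empty. The flat cone of angle $2\pi\alpha$ has one class for each $j\in(\mathbb Z+\half)/\alpha$, and the choice is free for $|j|<\half$. The boundary condition is thus unique for $\alpha\le1$. For $\alpha>1$, keeping the classes with $j>0$ reproduces the resolved index. Both statements agree with the direct analysis in \cite{RRS}.

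Next let $N\ge2$ and $W$ be trivial with $A=0$. Suppose that $(X,I,\xi)$ admits a K\"ahler cone metric with positive transverse Ricci curvature. The actual metric $G$ may be a different one, with torsion, since (\ref{Hqj}) does not depend on it. For $\sigma$ close to the direction of $\rho$, the form $\eta/\eta(\sigma)$ defines a nearby Sasakian structure, so $\sL$ and $\calk_V^{-1}$ are positive. Since $E_0^2=\calk_V$, the Kodaira-Baily vanishing theorem \cite{Baily} shows that (\ref{orb}) vanishes for $k\ge0$, $q>0$ and for $k\le0$, $q<N-1$. The remaining classes have $q=0$, $j>0$ and $\Delta>1$, or $q=N-1$, $j<0$ and $\Delta<0$. The boundary condition is therefore unique, and $P=0$.

This applies to a Calabi-Yau cone. Its holomorphic volume form $\Omega$ has charge $N$, and for the spin structure generated by $\Omega^{1/2}$ we get
\begin{equation}
\cali_+=\zeta^{N/2}\sum_m\dim\{f\text{ holomorphic on }X\;|\;Jf=mf\}\;\zeta^m .
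\end{equation}
The Hilbert series found in \cite{RRS} for the resolved model is thus the index of the singular one, whether or not a crepant resolution exists. It counts the anti-chiral multiplets without cancellations.

Further examples come from a holomorphic line bundle $B$ over a compact complex manifold $S$. Let $X$ be $B^{-1}$ minus its zero section, and let $r=\|\cdot\|^{1/c}$ for a fibre norm and some $c>0$. Any Hermitian metric $g_S$ gives a cone $G=dr^2+r^2(\eta^2+g_S)$ satisfying (\ref{constr}). With no gauge field,
\begin{equation}
H^q_j=H^q\big(S,\calk_S^{1/2}\otimes B^{j/c}\big),\label{reg}
\end{equation}
where $j/c$ runs over $\mathbb Z$ or $\mathbb Z+\half$ according to the spin structure. For instance, $S=\mathbb P^1\times\mathbb P^1$ with $B=\calo(1,-1)$ gives a cone that necessarily has torsion, since $B$ is not ample. Its only cohomology is $h^1_{ck}=k^2$, $k\in\mathbb Z$. The boundary condition is unique exactly when $c\ge\half$, and then
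\begin{equation}
\cali_+=-\frac{\zeta^c(1+\zeta^c)}{(1-\zeta^c)^3}.
\end{equation}

The correction $P$ already appears for cones over smooth hypersurfaces. Take one of degree $p$ in $\mathbb C^{N+1}$, with $N\ge3$ and the induced metric. Then $H^q_j=H^q(S,\calo(k))$ with $j=k+(N+1-p)/2$, and only $q=0$ and $q=N-1$ occur. If $p\le N$, these have $j>0$ and $j<0$ respectively, and $P=0$. If $p>N$, there are classes with $q=0$ and $j\in\{0,-\half\}$. They lie in (\ref{bad}) and nothing cancels them, so $P\neq0$ for every boundary condition. The quartic in $\mathbb C^4$ has $\chi_0=2$ and hence no resolution in the sense of (d). It nevertheless has a unique boundary condition, with $\cali_+=(1-\zeta^4)/(1-\zeta)^4$.

We now give cones that do have a resolution, but for which (\ref{loc}) is not the index. Let $S$ be a surface with ample canonical bundle, and take $B=\calk_S$ and $c=1$. The total space $\calm$ of $\calk_S^{-1}$ is a resolution, with $\calk_\calm^{1/2}$ the pullback of $\calk_S$. For this spin structure, (\ref{reg}) gives
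\begin{equation}
H^q_{k-1/2}=H^q(S,\calk_S^k),\qquad\qquad \Delta=k+1-q,\qquad k\in\mathbb Z .
\end{equation}
As $\Delta$ is an integer, the boundary condition is unique. The groups in the ranges (\ref{bad}) are $H^0(S,\calo)$ and $H^2(S,\calk_S)$, both one-dimensional. So for this resolution, and by (d) for any other,
\begin{equation}
\cali_+-\cali_\calm^{\rm loc}=\zeta^{-1/2}-\zeta^{1/2}.\label{counter}
\end{equation}
The first term is the state $\Omega^{1/2}e^{-r^2/2}$, where $\Omega$ is the holomorphic volume form, of charge $-1$. Its radial probability density is proportional to $re^{-r^2}$, so it is normalizable on the cone, but it has a pole along the exceptional divisor of $\calm$.

The supercharge can be made essentially self-adjoint in this example. Take $S=\Sigma\times\Sigma$, with $\Sigma$ the Bolza curve of genus two. Give each factor the metric of constant curvature $-2$, and give $\calk_S$ the induced norm. Each factor then has area $2\pi$, so $d\eta$ is twice the K\"ahler form of $S$ and the cone is K\"ahler. By (b) and (\ref{nu}), since $\Delta$ is an integer, we only need $\mu\ge1$ for the pairs with $\Delta=1$. These have $k=q=0$, where $\alpha$ is a function on $S$, or $k=q=1$, where $\alpha'$ is a $(2,2)$-form. In both cases $\mu^2$ is a nonzero eigenvalue of the scalar Laplacian of $S$. At curvature $-1$ the first nonzero eigenvalue of the Bolza curve exceeds $3.8$ \cite{Jenni,SU}, so $\mu^2>7.6$.

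This model is therefore K\"ahler, has no gauge field, and has an essentially self-adjoint supercharge. Using $\chi(S,\calk_S^k)=(2k-1)^2$, its two indices are
\begin{align}
\cali^{\rm loc}_\calm&=\frac{\zeta^{1/2}(1+6\zeta+\zeta^2)}{(1-\zeta)^3}=\zeta^{1/2}+9\zeta^{3/2}+25\zeta^{5/2}+\cdots,\\
\cali_+&=\zeta^{-1/2}+9\zeta^{3/2}+25\zeta^{5/2}+\cdots .
\end{align}
This is a counterexample to the general agreement argued for in \cite[Section~3.4]{RRS}.

Finally, the $D(2,1;\alpha)$ index is, up to a sign, the index (\ref{ind}) at a rescaled fugacity \cite[eq.~(2.48)]{DM2}. Equation (\ref{main}) thus also computes it for ungauged ${\cal N}=4B$ models with a smooth compact base. The scaling quivers of \cite{Quiver,DM1} are not covered, since they are gauged and their metric is singular where two centers meet. Whether their fixed point formulas need a term like $P$ remains open.

\end{document}
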